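\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E_\beta}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of Eigenfunction Stability\\ in the Robin Faber--Krahn Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp estimate
\[
\lambda_{1,\beta}(\Omega)-\lambda_{1,\beta}(B)\ge c\,\|u_\Omega-u_B\|_{L^2(\R^n)}^4
\]
of Nitsch, Trombetti and Villone. Here $\Omega$ is any open set of given volume, $B$ is a ball achieving its Fraenkel asymmetry, and $u_\Omega$, $u_B$ are normalized first Robin eigenfunctions. The proof applies the ordinary Robin Faber--Krahn inequality to four truncations of a single function. It needs neither an $L^\infty$ bound nor a weighted Poincar\'e inequality. The original proof and ours both use the known estimate for the Fraenkel asymmetry, and we also derive that estimate directly from the quantitative isoperimetric inequality.
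\end{abstract}

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Fix $n\ge2$ and $\beta>0$. On a smooth bounded open set $\Omega\subset\R^n$, the Robin problem
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega
\end{cases}
\]
has lowest eigenvalue
\begin{equation}\label{eq:classical}
\lambda_{1,\beta}(\Omega)=\min_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}u^2\,d\Hh^{n-1}}{\int_\Omega u^2\,dx}.
\end{equation}
The symbol $u_\Omega$ stands for a nonnegative first eigenfunction of unit $L^2$ norm, set equal to zero outside $\Omega$.

Balls minimize $\lambda_{1,\beta}$ at fixed volume. This is due to Bossel \cite{Bossel} in the plane and to Daners \cite{Daners} in all dimensions. Bucur and Giacomini \cite{BG10,BG15} extended both the eigenvalue and the inequality to all open sets of finite measure, in the way recalled in Section~\ref{sec:setting}. So the deficit
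\[
\delta_\beta(\Omega):=\lambda_{1,\beta}(\Omega)-\lambda_{1,\beta}(B),\qquad B\text{ a ball with }|B|=|\Omega|,
\]
is nonnegative, and one may ask which distances between $\Omega$ and a ball it controls.

\begin{definition}
The Fraenkel asymmetry $\mathcal A(\Omega)$ of a set of finite positive measure is the minimum of $|\Omega\triangle B|/|\Omega|$ over the balls $B$ with $|B|=|\Omega|$. A minimizing ball is said to achieve the asymmetry.
\end{definition}

Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that $\delta_\beta(\Omega)\ge c\,\mathcal A(\Omega)^2$. The Dirichlet analogue is due to Brasco, De Philippis and Velichkov \cite{BDV}, and Allen, Kriventsov and Neumayer \cite{AKN} strengthened it to a bound on the distance between eigenfunctions. For the Robin problem, a bound of this kind was recently found by Nitsch, Trombetti and Villone. Our purpose is to give a simpler proof of it.

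\begin{theorem}[{\cite[Theorem 1.2]{NTV}}]\label{thm:main}
Given $n\ge2$ and $\beta,V>0$, there is $C=C(n,\beta,V)$ with the following property. If $\Omega\subset\R^n$ is open, $|\Omega|=V$, and $B$ is any ball achieving the Fraenkel asymmetry of $\Omega$, then every nonnegative $L^2$-normalized first Robin eigenfunction $u_\Omega$ satisfies
\begin{equation}\label{eq:main}
\|u_\Omega-u_B\|_{L^2(\R^n)}\le C\,\delta_\beta(\Omega)^{1/4}.
\end{equation}
No larger exponent is possible, even for smooth connected domains.
\end{theorem}

The proof in \cite{NTV} starts from the inequality of \cite{BFNT} and rewrites the energy in terms of the quotient $f$ of $u_\Omega$ by an extension of $u_B$. We keep these two steps. To estimate the oscillation of $f$, that proof then uses three further ingredients:
\begin{itemize}
\item a uniform $L^\infty$ bound for $u_\Omega$, obtained from a differential inequality on level sets;
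\item a lower bound for the jump energy of $f$, with a weight vanishing linearly on $\partial B$;
\item the weighted Poincar\'e inequality of \cite{DD}, extended to $BV$ and then converted into an $L^2$ estimate.
\end{itemize}
We replace all three by one observation, Proposition~\ref{prop:key}. The rewritten energy does not increase when $f$ is truncated, and by the Faber--Krahn inequality it controls the $L^2$ norm of any truncation whose support has measure less than $V$.

Two earlier ideas lie behind the way we use this. Applying the Faber--Krahn inequality to two halves of a domain is the Krahn--Szeg\H{o} argument for the second eigenvalue; see \cite{Kennedy} for the Robin case. Applying it above a high level is the first step of the $L^\infty$ estimate in \cite[Theorem 6.11]{BG15}. For the quotient, a single high level turns out to be enough.

The argument does not use that $u_\Omega$ is an eigenfunction. It gives the following statement, in which $\E$ is the Robin energy \eqref{eq:energy}.

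\begin{theorem}\label{thm:general}
Let $\Omega\subset\R^n$ be measurable and let $B$ be any ball, with $|\Omega|=|B|=V$. If $u\in SBV^{1/2}(\R^n)$ vanishes a.e.\ outside $\Omega$ and $\|u\|_{L^2(\R^n)}=1$, then
\[
\|u-u_B\|_{L^2(\R^n)}^2\le C(n,\beta,V)\bigl(\E(u)-\lambda_{1,\beta}(B)+|\Omega\triangle B|\bigr).
\]
\end{theorem}

Both theorems are proved in Sections~\ref{sec:reduction}--\ref{sec:proof}. Apart from textbook facts, we use only the Faber--Krahn inequality of \cite{BG10} and the inequality of \cite{BFNT}. In Section~\ref{sec:direct}, which a reader who accepts these two published results may skip, we deduce both from the quantitative isoperimetric inequality. This also removes the selection principle and the auxiliary free discontinuity problem of \cite{BFNT} from the proof of Theorem~\ref{thm:main}. We do not discuss the separate result of \cite{NTV} on nearly spherical sets.

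\section{Notation and preliminary results}

The letters $c$ and $C$ denote positive constants depending only on $n$, $\beta$ and $V$. We write $B_r$ for the open ball of radius $r$ centered at the origin, fix $R$ by $|B_R|=V$, and put $\lambda_B:=\lambda_{1,\beta}(B_R)$. After a translation, the ball in the two theorems is $B=B_R$. Integrals with no indicated domain, and the norm $\|\cdot\|_2$, are taken over $\R^n$.

\subsection{The relaxed eigenvalue}\label{sec:setting}

We refer to \cite{AFP} for functions of bounded variation. The space $SBV^{1/2}(\R^n)$ consists of the functions $u\ge0$ with $u^2\in SBV(\R^n)$. We denote by $J_u$ the jump set of $u^2$, by $\nu_u$ a unit normal to it, and by $(u^\pm)^2$ the traces of $u^2$ on the sides $\pm\nu_u$. With $\nabla u:=\nabla(u^2)/(2u)$ on $\{u>0\}$ and $\nabla u:=0$ elsewhere, one has
\begin{equation}\label{eq:Du}
D(u^2)=2u\nabla u\,dx+\bigl((u^+)^2-(u^-)^2\bigr)\nu_u\,\Hh^{n-1}\llcorner J_u.
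\end{equation}
The Robin energy is
\begin{equation}\label{eq:energy}
\E(u):=\int|\nabla u|^2\,dx+\beta\int_{J_u}\bigl((u^+)^2+(u^-)^2\bigr)\,d\Hh^{n-1}.
\end{equation}
For an open set $\Omega$ of finite measure, $\lambda_{1,\beta}(\Omega)$ is the minimum of $\E(u)$ under the constraints $\|u\|_2=1$, $u=0$ a.e.\ outside $\Omega$, and $\Hh^{n-1}(J_u\setminus\partial\Omega)=0$. The minimizers are the first eigenfunctions $u_\Omega$. On bounded Lipschitz sets this gives back \eqref{eq:classical}; see \cite{BG10}.

\subsection{The Bossel--Daners inequality and its quantitative form}

\begin{theorem}[{\cite[Theorem 5]{BG10}}]\label{thm:fk}
If $w\in SBV^{1/2}(\R^n)$ and $|\{w>0\}|\le V$, then $\E(w)\ge\lambda_B\|w\|_2^2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BFNT}}]\label{thm:qfk}
If $\Omega$ is open and $|\Omega|=V$, then $\mathcal A(\Omega)\le C\delta_\beta(\Omega)^{1/2}$.
\end{theorem}

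Replacing $w$ by $w(\cdot/s)$ with $s\ge1$ multiplies $|\{w>0\}|$ and $\|w\|_2^2$ by $s^n$, and multiplies $\E(w)$ by at most $s^{n-1}$. Hence Theorem~\ref{thm:fk} gives, for $\theta\in(0,1]$,
\begin{equation}\label{eq:fk}
\E(w)\ge\theta^{-1/n}\lambda_B\|w\|_2^2\qquad\text{whenever }|\{w>0\}|\le\theta V.
\end{equation}

\subsection{The eigenfunction of the ball and its extension}

In $B$ we have $u_B(x)=\phi(|x|)$, where $\phi$ is smooth and positive on $[0,R]$ and
\[
\phi''+\frac{n-1}{r}\phi'+\lambda_B\phi=0,\qquad\phi'(0)=0,\qquad\phi'(R)=-\beta\phi(R).
\]
Set $q:=-\phi'/\phi$. This function is known to be increasing \cite[Proposition 4.2]{BD}. We include a proof of a slightly stronger fact, although before Section~\ref{sec:direct} we use only that $0\le q\le\beta$.

\begin{lemma}\label{lem:q}
The function $q(r)/r$ is positive and nondecreasing on $(0,R]$. In particular, $q$ is increasing and $0<q(r)\le\beta r/R$ there.
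\end{lemma}

\begin{proof}
Let $p:=q/r$ and $y:=rp'$. The equation for $\phi$ gives $p(0^+)=\lambda_B/n$ and $y=\lambda_B+q^2-np$, so $y$ is bounded. Differentiating, we get $y'=2rp^2+(2q-n/r)y$, that is,
\[
(r^n\phi^2y)'=2r^{n+1}\phi^2p^2\ge0.
\]
Thus $y\ge0$. Finally, $p(R)=\beta/R$.
\end{proof}

We extend $q$ by $q(r):=\beta(R/r)^n$ for $r>R$, and define on $\R^n$
\[
\Phi(x):=\phi(0)\exp\Bigl(-\int_0^{|x|}q\,dr\Bigr),\qquad
b:=\frac{\nabla\Phi}{\Phi}=-q(|x|)\frac{x}{|x|},\qquad
W:=-\operatorname{div}b-|b|^2.
\]
Then $\Phi\in C^1(\R^n)$, $\Phi=u_B$ in $B$, and $b$ is Lipschitz with $|b|\le\beta$. Since $q$ is integrable, there are constants $m,M$ such that
\[
0<m\le\Phi\le M\qquad\text{in }\R^n.
\]
We have $W=-\Delta\Phi/\Phi=\lambda_B$ in $B$, and $W=-q/|x|-q^2$ outside $B$. Therefore
\begin{equation}\label{eq:W}
0\le\lambda_B-W\le L\,\one_{\R^n\setminus B}\quad\text{a.e.},\qquad L:=\lambda_B+\beta/R+\beta^2.
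\end{equation}

\section{Reduction to an oscillation estimate}\label{sec:reduction}

In this section and the next two, $\Omega$ and $u$ are as in Theorem~\ref{thm:general}, with $\E(u)<\infty$. We set
\[
f:=u/\Phi.
\]
Then $f\in SBV^{1/2}(\R^n)$, $J_f=J_u$, $f^\pm=u^\pm/\Phi$ and $\|f\|_2\le1/m$. Let $a\ge0$ be a median of $f$ in $\Omega$, that is,
\begin{equation}\label{eq:median}
|\Omega\cap\{f>a\}|\le V/2,\qquad|\Omega\cap\{f<a\}|\le V/2.
\end{equation}
As in \cite[Section 3]{NTV}, it is enough to show that $f$ is nearly constant. We measure its oscillation on $\Omega$ instead of $B$.

\begin{proposition}\label{prop:reduction}
We have
\[
\|u-u_B\|_2^2\le C\int_\Omega(f-a)^2\,dx+C|\Omega\triangle B|.
\]
\end{proposition}

\begin{proof}
Both $u$ and $u_B$ have unit norm, so $|1-a|\le\|u-au_B\|_2$ and $\|u-u_B\|_2\le2\|u-au_B\|_2$. Now
\[
u-au_B=\Phi\,(f-a)\one_\Omega+a\Phi\,(\one_\Omega-\one_B),
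\]
where $\Phi\le M$ and $a^2V/2\le\|f\|_2^2\le m^{-2}$.
\end{proof}

\section{Truncating the quotient}

For $w\in SBV^{1/2}(\R^n)$ of finite energy, put
\[
Q(w):=\E(w)-\int Ww^2\,dx.
\]
The next identity is the classical ground state representation, in the form used in \cite[Proposition 4.1]{NTV}.

\begin{lemma}
With $g:=w/\Phi$, one has
\begin{equation}\label{eq:Q}
Q(w)=\int\Phi^2|\nabla g|^2\,dx+\int_{J_w}\Phi^2\Bigl[(\beta-b\cdot\nu_w)(g^+)^2+(\beta+b\cdot\nu_w)(g^-)^2\Bigr]\,d\Hh^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
From $\Phi\nabla g=\nabla w-wb$ we get
\[
|\nabla w|^2=\Phi^2|\nabla g|^2+2w\,b\cdot\nabla w-|b|^2w^2.
\]
Since $b$ is bounded and Lipschitz, $w^2b\in BV(\R^n;\R^n)$, so its divergence has total mass zero. By \eqref{eq:Du}, this means that
\[
\int2w\,b\cdot\nabla w\,dx=-\int w^2\operatorname{div}b\,dx-\int_{J_w}b\cdot\nu_w\bigl((w^+)^2-(w^-)^2\bigr)\,d\Hh^{n-1}.
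\]
Insert these two formulas in \eqref{eq:energy}.
\end{proof}

We come to the main observation. By a \emph{truncation} we mean a piecewise affine, $1$-Lipschitz function $T:[0,\infty)\to[0,\infty)$ with $T(0)=0$. Set $\kappa:=(\lambda_Bm^2)^{-1}$.

\begin{proposition}\label{prop:key}
If $T$ is a truncation and $|\{T(f)>0\}|\le\theta V$ for some $\theta\in(0,1]$, then
\begin{equation}\label{eq:key}
\bigl(\theta^{-1/n}-1\bigr)\int T(f)^2\,dx\le\kappa\,Q(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $g:=T(f)$ and $w:=\Phi g$. Since $T(s)\le s$ and $|T'|\le1$, the map $s\mapsto T(\sqrt s)^2$ is Lipschitz. The chain rule \cite[Theorem 3.99]{AFP}, applied to this map and to $f^2$, shows that $g\in SBV^{1/2}(\R^n)$ and that, up to negligible sets,
\[
|\nabla g|\le|\nabla f|,\qquad J_w\subset J_u,\qquad g^\pm=T(f^\pm)\le f^\pm,
\]
where $J_w$ is oriented by $\nu_u$. In particular $\E(w)<\infty$. All coefficients in \eqref{eq:Q} are nonnegative because $|b|\le\beta$, so $Q(w)\le Q(u)$. By \eqref{eq:fk} and $W\le\lambda_B$,
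\[
\theta^{-1/n}\lambda_B\|w\|_2^2\le\E(w)\le Q(w)+\lambda_B\|w\|_2^2\le Q(u)+\lambda_B\|w\|_2^2.
\]
Since $w\ge mT(f)$, this gives \eqref{eq:key}.
\end{proof}

The first application is a bound for $Q(u)$ itself.

\begin{proposition}\label{prop:Q}
We have $Q(u)\le2\bigl(\E(u)-\lambda_B\bigr)+C|\Omega\setminus B|$.
\end{proposition}

\begin{proof}
Define $\theta\in(0,1)$ by $\theta^{-1/n}-1=4\kappa LM^2$, and let $K:=(m^2\theta V)^{-1/2}$. By \eqref{eq:W} and the inequality $u^2\le2M^2\bigl(K^2\one_\Omega+(f-K)_+^2\bigr)$,
\begin{align*}
Q(u)&=\E(u)-\lambda_B+\int(\lambda_B-W)u^2\,dx\\
&\le\E(u)-\lambda_B+2LM^2K^2|\Omega\setminus B|+2LM^2\int(f-K)_+^2\,dx.
\end{align*}
Chebyshev's inequality gives $|\{f>K\}|\le\theta V$. By \eqref{eq:key} with $T(s)=(s-K)_+$, the last term is at most $Q(u)/2$, and it can be absorbed in the left-hand side.
\end{proof}

\section{The oscillation estimate}

Three more truncations control the oscillation of $f$.

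\begin{proposition}\label{prop:oscillation}
We have $\displaystyle\int_\Omega(f-a)^2\,dx\le C\,Q(u)$.
\end{proposition}

\begin{proof}
Let
\[
T_1(s):=(s-a)_+,\qquad T_2(s):=\min\{s,(a-s)_+\},\qquad Z:=\Omega\cap\{f\le a/2\}.
\]
The quantity $|s-a|$ equals $T_1(s)$ for $s\ge a$, equals $T_2(s)$ for $a/2\le s\le a$, and is at most $a$ for $0\le s\le a/2$. Hence
\[
\int_\Omega(f-a)^2\,dx\le\int T_1(f)^2\,dx+\int T_2(f)^2\,dx+a^2|Z|.
\]
Since $f$ vanishes outside $\Omega$, \eqref{eq:median} allows us to apply \eqref{eq:key} to $T_1$ and $T_2$ with $\theta=1/2$. So the first two terms are at most $C\,Q(u)$.

For the third term we may assume $a>0$, so that $|Z|\le V/2$. Apply \eqref{eq:key} to $T_3(s):=(s-a/2)_+$ with $\theta=1-|Z|/V$. By convexity, $\theta^{-1/n}-1\ge(1-\theta)/n$. By \eqref{eq:median}, $T_3(f)\ge a/2$ on a set of measure at least $V/2$. Therefore
\[
\frac{|Z|}{nV}\cdot\frac{a^2V}{8}\le\kappa\,Q(u).\qedhere
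\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\E(u)=\infty$ there is nothing to prove. Otherwise, combine Propositions~\ref{prop:reduction}, \ref{prop:oscillation} and~\ref{prop:Q}, noting that $\E(u)\ge\lambda_B$ by Theorem~\ref{thm:fk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta:=\delta_\beta(\Omega)=\E(u_\Omega)-\lambda_B$. The left-hand side of \eqref{eq:main} is at most $2$, so we may assume $\delta\le1$. Theorems~\ref{thm:general} and~\ref{thm:qfk} then give
\[
\|u_\Omega-u_B\|_2^2\le C\bigl(\delta+V\mathcal A(\Omega)\bigr)\le C\delta^{1/2}.
\]
The optimality of the exponent is verified below.
\end{proof}

\subsection{Optimality of the exponent}

We use the same example as \cite{BFNT,NTV}. For small $t>0$, let $S_t:=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$. The ellipsoid $E_t:=S_tB$ has volume $V$. Testing with $u_B\circ S_t^{-1}$ gives
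\[
\lambda_{1,\beta}(E_t)\le\int_B|S_t^{-1}\nabla u_B|^2\,dx+\beta\phi(R)^2\,\Hh^{n-1}(\partial E_t).
\]
The right-hand side is a smooth function of $t\in\R$ and equals $\lambda_B$ at $t=0$. It is even, as one sees by exchanging $x_1$ and $x_2$. Thus $\delta_\beta(E_t)\le Ct^2$.

The radius of $E_t$ in the unit direction $\omega$ is $R\bigl(1+t(\omega_1^2-\omega_2^2)+O(t^2)\bigr)$, so $|B\setminus E_t|\ge ct$. Let $B'$ be any ball of radius $R$, and set $F:=E_t\cap B'$. Then $\frac12(F-F)\subset E_t\cap B$, and the Brunn--Minkowski inequality gives $|F|\le|E_t\cap B|$. Consequently
\[
\|u_{E_t}-u_{B'}\|_2^2\ge m^2|B'\setminus E_t|\ge m^2|B\setminus E_t|\ge ct.
\]
An estimate \eqref{eq:main} with exponent $\alpha>0$ therefore implies $t^{1/2}\le Ct^{2\alpha}$ for all small $t$, which forces $\alpha\le1/4$.

\section{A direct proof of the two quoted inequalities}\label{sec:direct}

We finish by proving Theorems~\ref{thm:fk} and~\ref{thm:qfk}. Let $P$ denote the perimeter. We use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP}:
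\begin{equation}\label{eq:fmp}
P(U)-P(B_r)\ge c(n)\,P(B_r)\,\mathcal A(U)^2\qquad\text{whenever }|U|=|B_r|,\ r>0.
\end{equation}

Let $u\in SBV^{1/2}(\R^n)$ have finite energy, with $\|u\|_2=1$ and $|\{u>0\}|\le V$. Put $v:=u^2$ and $U_t:=\{v>t\}$. For $t\ge0$, define $r(t)\in[0,R]$ by $|B_{r(t)}|=|U_t|$, and set
\[
\psi(t):=q(r(t))\in[0,\beta].
\]
For a.e.\ $t>0$, we split $P(U_t)=i(t)+j(t)$, where $j(t):=P(U_t;J_u)$ is the part of the perimeter lying on the jump set.

The function $\psi(v)$ is the comparison function of Bossel and Daners, and the next lemma is an integrated form of their argument. The last of its three terms already appears in \cite[Section 3, Step 2]{BFNT}. Keeping the other two lets us avoid the selection principle. For other level-set proofs of sharp stability, see \cite{ABCMP} for the planar Robin problem and \cite{GMR} for the Dirichlet problem.

\begin{lemma}\label{lem:levels}
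We have $\E(u)-\lambda_B\ge I_1+I_2+I_3$, where
\begin{gather*}
I_1:=\int\bigl(|\nabla u|-\psi(v)u\bigr)^2\,dx,\qquad
I_2:=\int_0^\infty\bigl(\beta-\psi(t)\bigr)j(t)\,dt,\\
I_3:=\int_0^\infty\psi(t)\bigl(P(U_t)-P(B_{r(t)})\bigr)\,dt.
\end{gather*}
\end{lemma}

\begin{proof}
The approximate limit of $v$ equals $t$ at $\Hh^{n-1}$-a.e.\ point of $\partial^*U_t\setminus J_u$. So the coarea formula \cite[Theorem 3.40]{AFP} and \eqref{eq:Du} give, for every bounded Borel function $h$,
\begin{equation}\label{eq:coarea}
\int_0^\infty h(t)\,i(t)\,dt=\int2h(v)\,u|\nabla u|\,dx,\qquad
\int_0^\infty j(t)\,dt\le\int_{J_u}\bigl((u^+)^2+(u^-)^2\bigr)\,d\Hh^{n-1}.
\end{equation}
Expanding the square in $I_1$, we obtain
\begin{align*}
\E(u)&\ge I_1+\int_0^\infty(\psi i+\beta j)\,dt-\int\psi(v)^2v\,dx\\
&=I_1+I_2+I_3+\int_0^\infty\psi(t)P(B_{r(t)})\,dt-\int\psi(v)^2v\,dx.
\end{align*}
Let $v^\sharp$ be the Schwarz rearrangement of $v$, so that $\{v^\sharp>t\}=B_{r(t)}$. Then $r(v^\sharp(x))\le|x|$, and Lemma~\ref{lem:q} gives $\psi(v^\sharp)\le|b|$ in $B$. Since $-\operatorname{div}b=\lambda_B+|b|^2$ in $B$, the divergence theorem and equimeasurability yield
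\begin{align*}
\int_0^\infty\psi(t)P(B_{r(t)})\,dt
&=\int_0^\infty\!\!\int_{B_{r(t)}}(\lambda_B+|b|^2)\,dx\,dt\\
&=\int_B(\lambda_B+|b|^2)v^\sharp\,dx\ge\lambda_B+\int\psi(v)^2v\,dx.\qedhere
\end{align*}
\end{proof}

The terms $I_1$, $I_2$ and $I_3$ are nonnegative. This proves Theorem~\ref{thm:fk}, and with it \eqref{eq:fk}.

\begin{proof}[Proof of Theorem~\ref{thm:qfk}]
Take $u=u_\Omega$, so that $I_1,I_2,I_3\le\delta:=\delta_\beta(\Omega)$. Since $\mathcal A(\Omega)\le2$, we may assume that $\delta$ is smaller than a constant in $(0,1)$, to be fixed below.

\smallskip
\emph{Step 1: the low level sets are not small.} Let $t_1:=1/(4V)$ and $w:=(u-\sqrt{t_1})_+$. Then $\|w\|_2\ge1-\sqrt{t_1V}=1/2$, and $\E(w)\le\E(u)\le\lambda_B+1$ by the chain rule. So \eqref{eq:fk} gives
\[
r(t_1)\ge\rho:=\frac{R\lambda_B}{4(\lambda_B+1)}.
\]
For $t\le t_1$ we therefore have $\psi(t)\ge q(\rho)>0$ and $P(U_t)\ge P(B_{r(t)})\ge P_0:=P(B_\rho)$.

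\smallskip
\emph{Step 2: they almost fill $\Omega$.} Fix an integer $N\ge16\beta V/P_0$, set $t_0:=2^{-N}t_1$, and assume $\delta^{1/2}\le P_0t_0/8$. For at least one of the $N$ values $s=t_0,2t_0,\dots,2^{N-1}t_0$, the set $G:=\{s<v<2s\}$ has measure at most $V/N$. By \eqref{eq:coarea} and the Cauchy--Schwarz inequality,
\[
\int_s^{2s}i(t)\,dt=2\int_Gu|\nabla u|\,dx\le2\beta\int_Gv\,dx+2I_1^{1/2}\le\frac{4\beta sV}{N}+2\delta^{1/2}\le\frac{P_0s}{2}.
\]
Since $i+j\ge P_0$ a.e.\ on $(s,2s)$, it follows that $\int_s^{2s}j\,dt\ge P_0t_0/2$. For $t\ge t_0$, Lemma~\ref{lem:q} gives $\psi(t)\le\beta r(t_0)/R$. Hence
\[
\delta\ge I_2\ge\beta\Bigl(1-\frac{r(t_0)}{R}\Bigr)\frac{P_0t_0}{2},
\]
and so $V-|U_t|\le C\delta$ for every $t\le t_0$.

\smallskip
\emph{Step 3: one of them is close to a ball.} Since $I_3\le\delta$, there is $t\in(0,t_0)$ with
\[
P(U_t)-P(B_{r(t)})\le\frac{\delta}{t_0\,q(\rho)}.
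\]
By \eqref{eq:fmp}, some ball $B'$ of radius $r(t)$ satisfies $|U_t\triangle B'|\le C\delta^{1/2}$. Recall that $U_t\subset\Omega$ up to a null set. Comparing $\Omega$ with the ball of radius $R$ concentric with $B'$, we conclude that
\[
V\mathcal A(\Omega)\le|U_t\triangle B'|+2\bigl(V-|U_t|\bigr)\le C\delta^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN}
M.~Allen, D.~Kriventsov and R.~Neumayer,
Sharp quantitative Faber--Krahn inequalities and the Alt--Caffarelli--Friedman monotonicity formula,
\emph{Ars Inven. Anal.} (2023), Paper No.~1.

\bibitem{ABCMP}
V.~Amato, R.~Barbato, S.~Cito, A.~L.~Masiello and G.~Paoli,
A quantitative Talenti-type comparison result with Robin boundary conditions,
\emph{Ann. Mat. Pura Appl.} (2026), arXiv:2511.11316.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
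Oxford University Press, 2000.

\bibitem{Bossel}
M.-H.~Bossel,
Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger,
\emph{C. R. Acad. Sci. Paris S\'er. I} 302 (1986), 47--50.

\bibitem{BDV}
L.~Brasco, G.~De Philippis and B.~Velichkov,
Faber--Krahn inequalities in sharp quantitative form,
\emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{BD}
D.~Bucur and D.~Daners,
An alternative approach to the Faber--Krahn inequality for Robin problems,
\emph{Calc. Var. Partial Differential Equations} 37 (2010), 75--86.

\bibitem{BFNT}
D.~Bucur, V.~Ferone, C.~Nitsch and C.~Trombetti,
The quantitative Faber--Krahn inequality for the Robin Laplacian,
\emph{J. Differential Equations} 264 (2018), 4488--4503. Numbering as in arXiv:1611.06704.

\bibitem{BG10}
D.~Bucur and A.~Giacomini,
A variational approach to the isoperimetric inequality for the Robin eigenvalue problem,
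\emph{Arch. Ration. Mech. Anal.} 198 (2010), 927--961.

\bibitem{BG15}
D.~Bucur and A.~Giacomini,
Faber--Krahn inequalities for the Robin-Laplacian: a free discontinuity approach,
\emph{Arch. Ration. Mech. Anal.} 218 (2015), 757--824.

\bibitem{Daners}
D.~Daners,
A Faber--Krahn inequality for Robin problems in any space dimension,
\emph{Math. Ann.} 335 (2006), 767--785.

\bibitem{DD}
I.~Drelichman and R.~G.~Dur\'an,
Improved Poincar\'e inequalities with weights,
\emph{J. Math. Anal. Appl.} 347 (2008), 286--293.

\bibitem{FMP}
N.~Fusco, F.~Maggi and A.~Pratelli,
The sharp quantitative isoperimetric inequality,
\emph{Ann. of Math. (2)} 168 (2008), 941--980.

\bibitem{GMR}
A.~Guerra, J.~M.~Machado and J.~P.~G.~Ramos,
On the effective sharp stability of the Faber--Krahn inequality,
preprint (2026), arXiv:2609.07772.

\bibitem{Kennedy}
J.~Kennedy,
An isoperimetric inequality for the second eigenvalue of the Laplacian with Robin boundary conditions,
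\emph{Proc. Amer. Math. Soc.} 137 (2009), 627--633.

\bibitem{NTV}
C.~Nitsch, C.~Trombetti and F.~Villone,
A quantitative Robin Faber--Krahn inequality in terms of eigenfunction distance,
preprint (2026), arXiv:2610.28032.

\end{thebibliography}

\end{document}
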